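\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\sO{\mathcal{O}}
\newcommand\sH{\mathcal{H}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Sym{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Text}[equation]{}

\begin{document}

\title{The Hankel index of real canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hankel index of a real projective variety is the least rank of a positive semidefinite moment matrix without a representing measure. For a general real canonical curve of genus $g$, Blekherman, Sinn and Velasco bounded it below by the Clifford index $\lfloor (g-1)/2\rfloor$. We show that this bound is attained on one open set of real curves, while on another the index exceeds $g-\sqrt{6g}$. The largest value on general curves is $g-\Theta(\sqrt g)$. For $g\ge42$ we identify all values below $2g/3-2$ in terms of a real variant of the gonality. We also show that the Hankel index is unbounded on canonical curves of Clifford index at most three.
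\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^n$ be a real variety with Zariski dense real points, and let $\ell$ be a linear functional on the quadratic forms on $X$ that is non-negative on squares. How small must the rank of the moment matrix $(\ell(x_ix_j))$ be to guarantee that $\ell$ is integration against a measure on $X(\R)$? For irreducible non-degenerate $X$, no restriction is needed exactly when $X$ has minimal degree; see Blekherman, Smith and Velasco \cite{BSmV}. Otherwise there is a smallest rank at which a measure can fail to exist. This is the \emph{Hankel index} $\eta(X)$ of Blekherman, Sinn and Velasco \cite{BSiV}.

The same authors proved that $\eta(X)\ge p+1$ if the ideal of $X$ is generated by quadrics and its resolution is linear for $p$ steps. They found equality in several families. The first examples of strict inequality are due to Blekherman, Chen and Jung \cite{BCJ}. These are projections of rational normal curves, and so are not linearly normal. For a general canonical curve $C$ of genus $g$, the length of the linear part is given by Voisin's solution of the generic Green conjecture \cite{V}, and the bound of \cite{BSiV} becomes
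\[
\eta(C)\ge\lfloor (g-1)/2\rfloor .
\]
The right-hand side is the Clifford index of $C$. As far as we know, it has remained open whether the Clifford index also determines $\eta(C)$, and how large $\eta(C)$ can be if it does not. We answer the first question in the negative, and the second up to a term of order $\sqrt g$.

The real structure enters in the following way. A divisor of degree $d$ that moves in a pencil spans a $(d-2)$-plane in the canonical space. Suitable combinations of the evaluations at its points have rank $d-2$. Each pair of conjugate points contributes a negative square to such a combination, and the one linear relation among the points can compensate for only one negative square. So we consider the \emph{almost real gonality} $\gamma(C)$: the least degree of a moving real divisor that consists of distinct real points and at most one further real divisor of degree two. The name follows the almost real rank of \cite{BCJ}. Our main result is this.

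\begin{Thm*}
Let $C$ range over the general real curves of genus $g\ge8$ with $C(\R)\neq\emptyset$.
\begin{enumerate}
\item One always has $\lfloor (g-1)/2\rfloor\le\eta(C)\le g-\lfloor\sqrt{2g}\rfloor$.
\item On a non-empty open set of curves, $\eta(C)=\lfloor (g-1)/2\rfloor$.
\item On a non-empty open set of curves, $\eta(C)>g-\sqrt{6g}$.
\item If $g\ge42$ and one of the numbers $\eta(C)$ and $\gamma(C)-2$ is less than $2g/3-2$, then the two are equal.
\end{enumerate}
\end{Thm*}

The words ``general'' and ``open'' refer to the Zariski and the euclidean topology, respectively; see \ref{general}. The lower bound in (1) is the one from \cite{BSiV}. Two illustrations:
\begin{enumerate}
\item In genus $600$, all general curves have Clifford index $299$. Some of them have Hankel index $299$, while others have Hankel index between $541$ and $566$.
\item For special curves the discrepancy is greater still. If a curve of bidegree $(5,n)$ on $\P^1\times\P^1$ meets every real fibre of one ruling in five distinct points, only one of them real, then its Clifford index is at most $3$ and its Hankel index is at least $g/4-1$ (Thm.~\ref{pentagonal}).
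\end{enumerate}
We do not determine the best coefficient of $\sqrt g$ in (1) and (3), nor the exact value of $\eta(C)$ outside the range of (4).

Section \ref{sec:prelim} fixes notation and lists the facts about general curves that we need. Section \ref{sec:divisors} treats functionals supported on a divisor, for an arbitrary curve. The theorem is proved in section \ref{sec:general}. The two main steps are Prop.~\ref{support}, which places every functional of rank at most $g-\sqrt{6g}$ on a divisor, and Prop.~\ref{oval}, which rules out the relevant divisors on curves whose real locus is a very small oval. Section \ref{sec:five} concerns curves with a pencil of degree five, and section \ref{sec:moment} gives consequences for the moment problem.

\section{Preliminaries}\label{sec:prelim}

\begin{Text}
Throughout, $C$ is a smooth, projective, geometrically connected, non-hyperelliptic curve over $\R$ of genus $g$, with $C(\R)\ne\emptyset$. We write $K$ for the canonical bundle and $V=H^0(K)$. By Noether's theorem, $H^0(2K)$ is the space of quadratic forms on the canonical model. A \emph{real divisor} is a divisor defined over $\R$; it may contain pairs of conjugate points. We put $r(D)=h^0(D)-1$.

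A functional $\ell\in H^0(2K)^*$ defines the symmetric form $Q_\ell(s,s')=\ell(ss')$ on $V$, and is determined by it. The \emph{rank} and the \emph{kernel} of $\ell$ are those of $Q_\ell$. We call $\ell$ \emph{positive} if $Q_\ell$ is positive semidefinite. A point $P\in C(\R)$ gives a positive functional $\ev_P$ of rank one, well defined up to a positive factor. Non-negative combinations of these are called \emph{moment functionals}.
\end{Text}

\begin{Def}
The \emph{Hankel index} $\eta(C)$ is the least rank of a positive functional that is not a moment functional.
\end{Def}

A positive functional is a sum of extreme ones, none of which has larger rank. Hence $\eta(C)$ is also the least rank of an extreme positive functional other than a point evaluation. If the canonical model is cut out by quadrics, the positive functionals of rank one are the point evaluations, so this is the definition used in \cite{BSiV}.

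\begin{Text}\label{general}
Let $g\ge8$. We call $C$ \emph{general} if its complexification lies in a dense Zariski open subset of the moduli space on which the following statements hold.
\begin{enumerate}
\item[(G1)] (Brill--Noether theorem \cite{ACGH}.) Every line bundle $A$ satisfies $h^0(A)h^1(A)\le g$. For $d\le g$, the effective divisors of degree $d$ with $r\ge1$ form a variety of dimension at most $2d-g-1$.
\item[(G2)] (Teixidor i Bigas \cite{T}, proving a conjecture of Bertram, Feinberg and Mukai.) For every stable bundle $E$ of rank two with determinant $K$, the map $\Sym^2H^0(E)\to H^0(\Sym^2E)$ is injective.
\item[(G3)] (Jensen and Payne \cite{JP}.) If $4\le w\le g$ and $D$ is a general effective divisor of degree $g-w$, then $\Sym^2H^0(K-D)\to H^0(2K-2D)$ is injective or surjective.
\item[(G4)] (Voisin \cite{V}.) Green's conjecture holds. By \cite{BSiV}, this implies $\eta(C)\ge\lfloor(g-1)/2\rfloor$.
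\end{enumerate}
Let $\sH$ be the scheme of tricanonically embedded stable curves of genus $g$ over $\R$. It is smooth and geometrically irreducible \cite{DM}. An \emph{open set of curves} is a euclidean open subset of $\sH(\R)$. Such a set is Zariski dense if it is non-empty, so the general curves in it form a dense open subset.
\end{Text}

\section{Functionals supported on divisors: Generalities}\label{sec:divisors}

The signature arguments of this section adapt those of Blekherman \cite{B} for Cayley--Bacharach relations; see also \cite{BCJ,BSiV}. The rank estimate in Lemma \ref{signature} is familiar over $\C$; see Ginensky \cite{Gi}.

\begin{Def}
For a real effective divisor $D=\sum m_PP+\sum m_Q(Q+\bar Q)$, where the $P$ are real and the $Q$ are not, put
\[
\iota(D)=\sum\lfloor m_P/2\rfloor+\sum m_Q .
\]
The \emph{almost real gonality} $\gamma(C)$ is the least degree of a real effective divisor with $r(D)\ge1$ and $\iota(D)\le1$.
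\end{Def}

Note that $D$ contains exactly $\deg D-2\iota(D)$ real points with odd multiplicity.

\begin{Text}\label{form}
Let $D$ be a real effective divisor of degree $d<2g-2$. Then $H^0(2K)$ maps onto $H^0(2K|_D)$. We say that $\ell$ is \emph{supported on $D$} if it vanishes on $H^0(2K-D)$. Choosing a trivialisation of $K|_D$, we may then regard $\ell$ as a functional on the $d$-dimensional algebra $\sO_D$. This gives a quadratic form $q(x)=\ell(x^2)$ on $\sO_D$. By Riemann--Roch, the image $U$ of $V$ in $\sO_D$ has codimension $r(D)$, and $Q_\ell$ is the pull-back of $q|_U$.

The radical of $q$ is an ideal on which $\ell$ vanishes. So $q$ is non-degenerate if $\ell$ is not supported on a proper real subdivisor of $D$.
\end{Text}

\begin{Lemma}\label{signature}
Let $\ell$ be positive but not a moment functional. Suppose that $\ell$ is supported on a real divisor $D$ of degree $d<2g-2$, and on no proper real subdivisor. Then
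\[
r(D)\ge1,\qquad \iota(D)\le r(D),\qquad \rk\ell\ge d-2r(D).
\]
\end{Lemma}

\begin{proof}
The form $q$ is non-degenerate, and the local factors of $\sO_D$ are orthogonal. Let $\nu$ be the number of negative squares of $q$. Since $q|_U$ is positive semidefinite, $\nu\le r(D)$.

In a factor $\R[\varepsilon]/(\varepsilon^m)$, the ideal $(\varepsilon^{\lceil m/2\rceil})$ is totally isotropic of dimension $\lfloor m/2\rfloor$. On a factor $\C[\varepsilon]/(\varepsilon^m)$, multiplication by $\sqrt{-1}$ changes the sign of $q$, so the signature is $(m,m)$. Thus $\iota(D)\le\nu$.

If $\nu=0$, then $D$ consists of distinct real points and $\ell$ is a positive combination of their evaluations. This is excluded, so $r(D)\ge1$. Finally, restricting a quadratic form to a subspace of codimension $r(D)$ lowers its rank by at most $2r(D)$.
\end{proof}

For pencils there is a converse.

\begin{Prop}\label{pencil}
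If $4\le\gamma(C)\le g-1$, then $\eta(C)\le\gamma(C)-2$.
\end{Prop}

\begin{proof}
Let $D$ have degree $d=\gamma(C)$, with $r(D)\ge1$ and $\iota(D)\le1$. Passing to a subdivisor does not increase $\iota$, so every proper real subdivisor of $D$ has $r=0$. As $D$ contains a real point, $|D|$ is a pencil without base points.

Let $f$ be a real function with polar divisor $D$. The functional $\rho(x)=\sum_{P\in D}\operatorname{Res}_P(fx)$ on $H^0(K|_D)$ has kernel $U$. It vanishes on no non-zero submodule, hence it generates the dual module. By changing the trivialisation we can make $\rho$ any prescribed generator of $\operatorname{Hom}_\R(\sO_D,\R)$.

Since $\iota(D)\le1$ and $d\ge4$, we can write $\sO_D=\R^a\times B$ with $a\ge1$ and $B$ as in the table below. On $\R^a$, let $\rho$ be the sum of the coordinates and put $u=1/a$. On $B$, choose $\rho$ and $u$ as follows, where $x=\sum x_k\varepsilon^k$ in the last two rows.
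\[
\begin{array}{c|c|c|c}
B&\rho(x)&u&\rho(x^2/u)\\ \hline
\R&x&-1&-x^2\\
\C&\operatorname{Re}x&-1&-\operatorname{Re}x^2\\
\R[\varepsilon]/(\varepsilon^2)&x_1&1-\varepsilon&x_0^2+2x_0x_1\\
\R[\varepsilon]/(\varepsilon^3)&x_2&1-\varepsilon^2&x_0^2+2x_0x_2+x_1^2
\end{array}
\]
Then $u$ is a unit of $\sO_D$ with $\rho(u)=1-1=0$. Define $\ell(x)=\rho(x/u)$. The associated form $q$ is non-degenerate with exactly one negative square, the vector $u$ is isotropic, and $u^\perp=\ker\rho=U$. Therefore $\ell$ is positive of rank $d-2$.

Suppose that $\ell=\sum_{P\in D'}c_P\ev_P$, with $c_P>0$ and $D'$ a set of real points. These points span a subspace of dimension $d-2$ in $V^*$. If there were at least $d-1$ of them, any $d-1$ would form a divisor with $r\ge1$ and $\iota=0$, contrary to the choice of $d$. So $\deg D'=d-2$. The least common multiple $D''$ of $D$ and $D'$ has degree at most $2d-2<2g-2$. Hence $\ell$ defines a single quadratic form on $\sO_{D''}$. Computed from $D$ it has rank $d$, and computed from $D'$ it has rank $d-2$. This contradiction shows that $\ell$ is not a moment functional.
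\end{proof}

\section{The Hankel index of general curves}\label{sec:general}

In this section $g\ge8$. We first show that on a general curve, section \ref{sec:divisors} applies to all functionals whose rank is not close to $g$. The proof uses the classical relation between extensions of line bundles and secant spaces; see Lange and Narasimhan \cite{LN}.

\begin{Prop}\label{support}
Let $C$ be general. Every $\ell\in H^0(2K)^*$ of rank at most $g-\sqrt{6g}$ is supported on a real divisor of degree at most $g-2$.
\end{Prop}

\begin{proof}
By Serre duality, $\ell$ is the class of an extension
\[
0\to\sO_C\to E\to K\to0
\]
defined over $\R$. Its coboundary $V\to H^1(\sO_C)=V^*$ is $Q_\ell$, up to sign. Hence
\[
h^0(E)=1+g-\rk\ell>\sqrt{6g}.
\]
If $E$ were stable over $\C$, then $\Sym^2E\cong\operatorname{End}_0(E)\otimes K$ would have $h^1=0$ and $h^0=3g-3$. By (G2) this would give $h^0(E)(h^0(E)+1)\le6g-6$, which is false. If $E$ were strictly semistable over $\C$, it would have a line subbundle $A$ of degree $g-1$. Then (G1) would give
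\[
h^0(E)\le h^0(A)+h^0(K-A)=2h^0(A)\le2\sqrt g,
\]
which is false too.

So $E$ has a line subbundle $A$ of degree at least $g$. It is unique, and therefore defined over $\R$. Having positive degree, it maps non-trivially to $K$. Thus $A=K-D$ with $D$ real and effective of degree at most $g-2$. The inclusion of $K-D$ in $K$ lifts to $E$, so the class $\ell$ dies in $H^1(D-K)=H^0(2K-D)^*$.
\end{proof}

\begin{Cor}\label{divisor}
Let $C$ be general with $\eta(C)\le g-\sqrt{6g}$. Then there is a real effective divisor $D$ such that $d=\deg D$, $j=r(D)$ and $i=h^1(D)$ satisfy
\[
1\le j\le i-2,\qquad\iota(D)\le j,\qquad\eta(C)\ge d-2j=g-i-j .
\]
\end{Cor}

\begin{proof}
Take a positive functional of rank $\eta(C)$ that is not a moment functional. Apply Lemma \ref{signature} to a minimal real divisor of degree $d\le g-2$ supporting it. By Riemann--Roch, $i=g-d+j\ge j+2$.
\end{proof}

\begin{Thm}\label{formula}
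Let $C$ be general of genus $g\ge42$. If $\min\{\eta(C),\gamma(C)-2\}<2g/3-2$, then $\eta(C)=\gamma(C)-2$.
\end{Thm}

\begin{proof}
We have $\gamma(C)\ge4$ by (G1). So in either case Prop.~\ref{pencil} gives $\eta(C)<2g/3-2$. For $g\ge42$ this bound is at most $g-\sqrt{6g}$, and we may take $D$ as in Cor.~\ref{divisor}.

Suppose that $j\ge2$. Then $(j-2)(i-3)\ge0$. Together with (G1), this yields
\[
3(j+1+i)\le(j+1)i+9\le g+9 .
\]
Hence $\eta(C)\ge g-i-j\ge2g/3-2$, a contradiction. So $j=1$, and $\gamma(C)\le d\le\eta(C)+2$. The opposite inequality is Prop.~\ref{pencil}.
\end{proof}

Next we show that the Clifford index does occur as a value.

\begin{Thm}\label{low}
There is a non-empty open set of general curves with $\eta(C)=\lfloor(g-1)/2\rfloor$.
\end{Thm}

\begin{proof}
Put $k=\lfloor(g-1)/2\rfloor+2$. Take a connected cover of degree $k$ of the closed upper hemisphere of $\P^1(\C)$, with $g+k-1$ simple branch points in the interior. Glue it to its mirror image along the boundary. The result is a real curve of genus $g$, with a simply branched real map of degree $k$ to $\P^1$ whose real fibres consist of $k$ distinct real points.

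The Hurwitz space of simple covers is smooth and geometrically irreducible \cite{F}. Having a fibre of $k$ distinct real points is an open condition on its real points, so it holds on a Zariski dense semialgebraic set. Since $k$ is the gonality of a general complex curve, the Hurwitz space dominates the moduli space. The curves with $\gamma(C)\le k$ therefore include a Zariski dense semialgebraic subset of $\sH(\R)$, and such a set has interior points. For the general curves among them, Prop.~\ref{pencil} and (G4) give $\eta(C)=k-2$.
\end{proof}

To make the Hankel index large, we shrink the real locus to a point. Curves with a small real locus also appear, for a different purpose, in the work of Baldi, Kummer and Plaumann \cite{BKP} on totally real divisors. We need the following result.

\begin{Thm}[Eisenbud--Harris \cite{EH}, Thm.~4.5]\label{EH}
Let $(Y,p,q)$ be a general complex curve of genus $h$ with two marked points. For every linear series of degree $d$ and dimension $j$ on $Y$, the ramification weights at $p$ and $q$ add up to at most $h-(j+1)(h-d+j)$.
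\end{Thm}

\begin{Text}\label{C0}
Real curves of genus $g-1$ without real points exist, for instance $y^2=-x^{2g}-1$. They form an open set, so they are Zariski dense in moduli. On any such curve $Y$, the pairs $(p,\bar p)$ are Zariski dense in $Y\times Y$. We can therefore choose $Y$ and $p$ with $Y(\R)=\emptyset$ such that the conclusion of Thm.~\ref{EH} holds for $(Y,p,\bar p)$ and all $d\le g$.

Let $C_0$ be obtained from $Y$ by identifying $p$ with $\bar p$. This is a stable real curve of genus $g$. Its only real point is the node $o$, with local equation $x^2+y^2=0$. Near $C_0$, the universal family over $\sH$ deforms the node to $x^2+y^2=s$, where $s$ is part of a system of local coordinates on $\sH$ \cite{DM}. For $s>0$ we get smooth curves with real points. Their real loci converge to $o$ as the curves approach $C_0$.
\end{Text}

\begin{Prop}\label{oval}
Let $C$ be a smooth real curve sufficiently close to $C_0$. Then every real effective divisor $D$ on $C$ with $\deg D\le g-2$, $r(D)\ge1$ and $\iota(D)\le r(D)$ satisfies $h^1(D)\le4$.
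\end{Prop}

\begin{proof}
Otherwise there is a sequence of curves converging to $C_0$, carrying such divisors with constant $d=\deg D$, $j=r(D)$ and $i=g-d+j\ge5$. After passing to a subsequence, the points of the divisors converge to points $x_1,\dots,x_d\in C_0(\C)$. Let $n$ of these be equal to $o$, and let $D'$ be the sum of the others. Each divisor has at least $d-2j$ real points, so
\[
n\ge d-2j .
\]

From here on we work over $\C$. The tuple $(C_0;x_1,\dots,x_d)$ lies in the closure of the constructible set of smooth curves with $d$ points whose sum has $h^0\ge j+1$. So there is a family of stable curves over $R=\C[[s]]$, with special fibre $C_0$ and smooth generic fibre, and with sections through the $x_k$ whose sum has $h^0\ge j+1$ on the generic fibre.

Consider the functions on the generic fibre whose poles are bounded by this sum. Those that are regular at the generic point of $C_0$ form an $R$-lattice. Reducing it modulo $s$ gives a subspace $L\subset\C(Y)$ of dimension at least $j+1$ that contains $1$.

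Let $\bar f\neq0$ be the reduction of $f$. On the smooth part of $C_0$, the divisor of $f$ specialises to that of $\bar f$. In particular the poles of $\bar f$ there are bounded by $D'$. Both divisors have total degree zero. Hence $\ord_p\bar f+\ord_{\bar p}\bar f$ is the degree of the part of the divisor of $f$ that specialises to $o$, and so
\[
\ord_p\bar f+\ord_{\bar p}\bar f\ge-n .
\]
A general element of $L$ has the largest pole orders at $p$ and at $\bar p$ simultaneously, and these are non-negative because $1\in L$. Therefore
\[
L\subset H^0(Y,ap+b\bar p+D')\quad\text{for some } a,b\ge0\text{ with } a+b=n .
\]

A subspace of $L$ of dimension $j+1$ containing $1$ now defines a linear series of degree $d$ on $Y$, with $ap+b\bar p+D'$ among its members. Its ramification weights at $p$ and $\bar p$ are at least $a-j$ and $b-j$. By Thm.~\ref{EH},
\[
d-4j\le n-2j\le g-1-(j+1)(i-1).
\]
Substituting $d=g-i+j$ gives $j(i-1)\le3j$. This contradicts $i\ge5$.
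\end{proof}

\begin{Thm}\label{high}
There is a non-empty open set of general curves with $\eta(C)>g-\sqrt{6g}$.
\end{Thm}

\begin{proof}
By \ref{C0}, there is a non-empty open set of general curves with real points to which Prop.~\ref{oval} applies. Suppose that one of them has $\eta(C)\le g-\sqrt{6g}$. The divisor of Cor.~\ref{divisor} has degree at most $g-2$, so $i\le4$ and $j\le2$. Then $\eta(C)\ge g-6>g-\sqrt{6g}$, a contradiction.
\end{proof}

It remains to show that the term of order $\sqrt g$ cannot be removed.

\begin{Thm}\label{upper}
Every general curve satisfies $\eta(C)\le g-\lfloor\sqrt{2g}\rfloor$.
\end{Thm}

\begin{proof}
Put $w=\lfloor\sqrt{2g}\rfloor+1$. Since $C(\R)$ is Zariski dense, we can choose a general divisor $D$ of degree $g-w$ consisting of distinct real points. Then $W=H^0(K-D)$ has dimension $w$. If $P$ were a base point of $|K-D|$, we would have $r(D+P)\ge1$. By (G1), such divisors $D+P$ form a variety of dimension at most $g-2w+1<g-w$. So $|K-D|$ has no base points.

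For $g\ge8$ we have $(w-\frac32)^2\le(\sqrt{2g}-\frac12)^2\le2g-\frac{15}4$, which is equivalent to
\[
\binom{w+1}2\le g-3+2w=h^0(2K-2D).
\]
By (G3), the map $\Sym^2W\to H^0(2K)$ is injective.

The functional $\ell_0=\sum_{P\in D}\ev_P$ is positive with kernel $W$. Choose a complement of $W$ in $V$. For $\ell$ near $\ell_0$, write
\[
Q_\ell=\begin{pmatrix}A&B\\B^t&M\end{pmatrix},\qquad\Phi(\ell)=A-BM^{-1}B^t\in\Sym^2W^* ,
\]
where $M$ is positive definite. We have $\Phi(\ell_0)=0$. The differential of $\Phi$ at $\ell_0$ is $\ell\mapsto Q_\ell|_W$, which is surjective by the previous paragraph.

Choose a general $\varphi\in W^*$. As $w\ge3$, the subsystem $\ker\varphi$ of $|K-D|$ has no base points. By the implicit function theorem, there are functionals $\ell_t$ for small $t>0$, tending to $\ell_0$, with $\Phi(\ell_t)=t\varphi^2$. They are positive of rank $g-w+1$, and their kernels converge to $\ker\varphi$.

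Suppose that all $\ell_t$ are moment functionals. Then the kernel of each $\ell_t$ vanishes at $g-w+1$ distinct points or more. In the limit, $\ker\varphi\subset H^0(K-D')$ for an effective divisor $D'$ of degree $g-w+1$. But the base divisor of $\ker\varphi$ in $|K|$ is $D$, which has smaller degree. Hence some $\ell_t$ is not a moment functional, and $\eta(C)\le g-w+1$.
\end{proof}

The theorem in the introduction follows from (G4) and Theorems \ref{upper}, \ref{low}, \ref{high} and \ref{formula}.

\section{Curves with a pencil of degree five}\label{sec:five}

On special curves, no function of the Clifford index bounds the Hankel index.

\begin{Thm}\label{pentagonal}
Let $C=\{f(x,t)=0\}\subset\P^1\times\P^1$ be a smooth real curve of bidegree $(5,n)$ with $n\ge6$. Suppose that for every $\tau\in\P^1(\R)$ the form $f(x,\tau)$ has five distinct roots, exactly one of them real. Then $C$ has genus $g=4(n-1)$ and Clifford index at most $3$, while $\eta(C)\ge g/4-1$.
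\end{Thm}

Such curves exist for every even $n\ge6$: take a small general perturbation of $(t_0^2+t_1^2)^{n/2}x_0(x_0^2+x_1^2)(x_0^2+4x_1^2)$.

\begin{proof}
By adjunction, $V$ is the space of forms of bidegree $(3,n-2)$. The projection $t$ is a pencil of degree five, which bounds the Clifford index. Let $\ell$ be positive of rank $r\le n-3$. We must show that it is a moment functional. We regard $\ell$ as a functional on the forms of bidegree $(6,2n-4)$ that vanishes on the multiples of $f$.

We first decompose $\ell$ along the fibres of $t$, by the usual argument for the matrix Hamburger problem. Let $H$ be the euclidean space $V/\ker\ell$. As $p$ runs through the forms of bidegree $(3,n-3)$, the pairs $(t_0p,t_1p)$ form an isotropic subspace of the symplectic space $H\oplus H$. Extend it to a Lagrangian subspace. By the spectral theorem, the latter is spanned by vectors $(a_ke_k,b_ke_k)$, where $e_1,\dots,e_r$ is an orthonormal basis of $H$ and $(a_k:b_k)\in\P^1(\R)$.

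The linear form $\varphi_k=\langle\,\cdot\,,e_k\rangle$ on $V$ vanishes on the multiples of $b_kt_0-a_kt_1$. So it factors through restriction to the fibre over $(a_k:b_k)$. Since $Q_\ell=\sum\varphi_k^2$, there are a set $T$ of at most $n-3$ real points, and positive semidefinite forms $M_\tau$ on binary cubics for $\tau\in T$, such that
\[
\ell\bigl(p(x)p'(x)h(t)\bigr)=\sum_{\tau\in T}h(\tau)M_\tau(p,p')
\]
for all cubics $p,p'$ and all $h$ of degree $2n-4$.

Forms of degree $n-4$ or more take arbitrary values on $T$. It follows first that $M_\tau(p,p')=\lambda_\tau(pp')$ for a functional $\lambda_\tau$ on binary sextics. Applying $\ell$ to $f$ times forms of bidegree $(1,n-4)$, we see next that $\lambda_\tau$ vanishes on the multiples of $f(x,\tau)$. So $\lambda_\tau$ is a functional on the algebra $\R\times\C\times\C$ of the fibre of $C$ over $\tau$. It defines a quadratic form on this algebra that is positive semidefinite on the image of the cubics, which is a hyperplane.

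If $\lambda_\tau$ were non-zero on both factors $\C$, this form would have at least two negative squares, which is impossible. If it were non-zero on just one of them, we could interpolate a negative vector by a cubic, because the cubics map onto $\R\times\C$. Hence $\lambda_\tau$ is a non-negative multiple of the evaluation at the real root, and $\ell$ is a moment functional.
\end{proof}

\section{Applications to the moment problem}\label{sec:moment}

Rank conditions on the moment matrix are the standard way of recognising that a truncated moment sequence has a representing measure. On a general canonical curve, the criterion from \cite{BSiV} applies to ranks below $\lfloor(g-1)/2\rfloor$. By Thm.~\ref{low}, no better rank criterion holds for all general curves. On the curves of Thm.~\ref{high}, however, every positive semidefinite $g\times g$ moment matrix with a kernel of dimension at least $\sqrt{6g}$ has a representing measure on $C(\R)$.

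There is a dual statement about the cone $\Sigma\subset H^0(2K)$ of sums of squares.

\begin{Cor}
Let $m(C)$ be the largest $m$ for which there are linearly independent $s_1,\dots,s_m\in V$, without common real zero, such that $s_1^2+\dots+s_m^2$ lies on the boundary of $\Sigma$. For general curves of genus $g\ge8$,
\[
\lfloor\sqrt{2g}\rfloor\le m(C)\le\lfloor g/2\rfloor+1 .
\]
The upper bound is attained on a non-empty open set of curves, and $m(C)<\sqrt{6g}$ on a non-empty open set of curves.
\end{Cor}

\begin{proof}
It suffices to show that $m(C)=g-\eta(C)$. If $\sum s_k^2$ lies on the boundary of $\Sigma$, some extreme positive functional vanishes on it. Its kernel contains all $s_k$, so it is not a point evaluation. Thus $m\le g-\eta(C)$.

Conversely, let $\ell$ be extreme of rank $\eta(C)$ and not a point evaluation. If its kernel had a common real zero $P$, then $\ell-\epsilon\ev_P$ would be positive for small $\epsilon>0$, contradicting extremality. So any basis of the kernel provides $g-\eta(C)$ forms as required.
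\end{proof}

\end{document}
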